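# A local–global principle for the effectivity of adelic divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pseudo-effective adelic divisor over a number field is effective, up to linear equivalence and an arbitrarily small constant, if its underlying divisor is big or numerically trivial. Between these cases the underlying divisor may have no section at all. We show that a single place controls much of what happens there. In every dimension, the class either carries a positive Lelong number or is rigid at all places. A nef adelic divisor on the boundary of the pseudo-effective cone is abundant as soon as its reduction at one prime is semiample. For nef adelic divisors of numerical dimension one, and hence on surfaces, we obtain a necessary and sufficient local criterion.

## 1. Introduction

Let $X$ be a smooth, projective and geometrically integral variety over a number field $K$, and let $\overline D=(D,(g_v)_v)$ be an adelic $\mathbb R$-Cartier divisor on $X$. It has the *Dirichlet property* if its $\mathbb R$-linear equivalence class has an effective member. Moriwaki [Mo1] asked whether every pseudo-effective $\overline D$ has this property, which for $X=\operatorname{Spec}K$ is Dirichlet's unit theorem. He proved it when $D$ is numerically trivial, and it also holds in the toric case [BMPS]. Chen and Moriwaki found counterexamples in [CM1]. In [CM2] they asked how to recognise the pseudo-effective divisors that have the property, and gave sufficient conditions.

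Let $\overline D(t)$ be obtained by adding $t$ to the Green functions at the infinite places. We say that $\overline D$ has the *weak Dirichlet property* if $\overline D(\varepsilon)$ has the Dirichlet property for every $\varepsilon>0$. For big $D$ this is equivalent to pseudo-effectivity (cf. [CM2, §3.3]), and hence to the non-negativity of the essential minimum [Ba, QY].

If $D$ is neither big nor numerically trivial, the question contains a non-vanishing problem. Even a nef adelic line bundle may have no power with a section (Example 4.4). We know of no earlier general criterion in this range. The aim of this article is to show that information at one place can produce sections over $K$.

Call a subvariety $Z\subsetneq X$ a *Lelong subvariety* for $D$ if there is $c>0$ such that, for every ample $\mathbb R$-divisor $H$, the numerical class of $D+H$ contains an effective $\mathbb R$-divisor of multiplicity at least $c$ along $Z$. This is the algebraic counterpart of a positive current in $c_1(D)$ with a positive Lelong number along $Z$.

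**Theorem 1.1.** *Suppose that $\overline D$ is pseudo-effective and that $D$ has no Lelong point. Then $D$ is rigid at every place, in the following sense.*

1. *At each infinite place, $c_1(D)$ contains exactly one closed positive current.*
2. *At each place, two plurisubharmonic Green functions of $D$ differ by a constant.*

Uniqueness of positive currents is known for certain classes on K3 surfaces by dynamical arguments ([Ca], [FT, §4.3]). Theorem 1.1 needs no self-map.

Our second result lifts a fibration from characteristic $p$. Put
$$\tau(\overline D)=\sup\{t\in\mathbb R:\overline D(-t)\text{ is pseudo-effective}\},$$
and write $\nu(D)$ for the numerical dimension of a nef divisor. We say that $\overline D$ has *semiample reduction of weight* $c>0$ at a prime $\mathfrak p$ if $g_{\mathfrak p}$ comes from a model $(\mathscr X,\mathscr D)$ such that
$$\mathscr D|_{\mathscr X_{\mathfrak p}}\equiv\textstyle\sum_i a_iH_i,$$
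where the $H_i$ are globally generated line bundles on the special fibre and $a_i\geqslant c$. The model may be singular.

**Theorem 1.2.** *Suppose that $\overline D$ is nef and has semiample reduction of weight $c_{\mathfrak p}$ at each prime of a finite set $\Sigma$. If*
$$\frac1{[K:\mathbb Q]}\sum_{\mathfrak p\in\Sigma}c_{\mathfrak p}\log N(\mathfrak p)>(4\nu(D)+2)\,\tau(\overline D),\tag{1.1}$$
*then $D$ is abundant and $\overline D$ has the weak Dirichlet property. In particular, if $\tau(\overline D)=0$, then semiample reduction at one prime suffices.*

The condition $\tau(\overline D)=0$ holds for every nef canonical compactification in the sense of [CM2]. In numerical dimension one no condition on $\tau$ is needed, and there is a converse.

**Theorem 1.3.** *Suppose that $\overline D$ is nef and $\nu(D)=1$. The following conditions are equivalent.*

1. *$\overline D$ has the weak Dirichlet property.*
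2. *$D$ is semiample.*
3. *$D$ is numerically equivalent to an effective $\mathbb R$-divisor.*
4. *At some place, $D$ has two plurisubharmonic Green functions with non-constant difference.*
5. *At some prime of good reduction of $X$, the specialisation of $D$ is nef and numerically equivalent to an effective $\mathbb R$-divisor.*

*The implications $(4)\Rightarrow(3)$ and $(5)\Rightarrow(3)$ remain true if $D$ is nef with $\nu(D)=1$ and $\overline D$ is only pseudo-effective.*

On a surface, this covers every nef adelic divisor that is neither big nor numerically trivial on $X$. The $\varepsilon$ cannot be removed from these statements, by [CM1]. We do not know whether one prime always suffices in Theorem 1.2 when $\tau(\overline D)>0$.

The proofs take place on $X\times X$. Non-rigidity at one place lets us raise the Green function there without changing it on the diagonal. This creates small sections, which must then vanish along the diagonal to high order.

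Several ingredients have predecessors. The passage to a product goes back to Ullmo and Zhang [Ul, Zh1]. The gain from a congruence at one prime is familiar from height bounds such as [AD], and (1.1) resembles the algebraicity criteria of [Bo]. The relation between asymptotic multiplicities and heights of points is due to Ikoma [Ik]. Heights and energies of nef line bundles that need not be big are studied in [Zh2].

The second section constructs small sections that avoid a given subvariety. The third, fourth and fifth sections prove Theorems 1.1, 1.2 and 1.3 respectively.

### Conventions and terminology

**1.** Varieties are projective, and "divisor" means $\mathbb R$-Cartier divisor. We pass freely to finite extensions of $K$. Absolute values extend those of $\mathbb Q$, a place $v$ has weight $n_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$, and heights and intersection numbers are normalised accordingly. Green functions are of $C^0$-type [Mo2], and $\widehat{(s)}=((s),(-\log|s|_v)_v)$. If $\varphi$ is a continuous function on $X_v^{\mathrm{an}}$, then $\overline M[\varphi]$ is obtained from $\overline M$ by adding $\varphi$ at $v$.

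**2.** At an infinite place, "plurisubharmonic" (psh) has its usual meaning. At a finite place, $g$ is psh if $g+\varepsilon h$ is, for every $\varepsilon>0$, a uniform limit of Green functions of relatively nef models. Here $h$ is any such Green function of an ample divisor.

This class is stable under sums, pull-backs, maxima and uniform limits. It contains the Green functions of the form $\max_i\log|s_i|$, where the $s_i$ are $\mathbb R$-sections without common zero. See [BE]; real coefficients are reduced to rational ones by adding small ample divisors. An adelic divisor is *nef* if it is psh at all places and its height function is non-negative.

**3.** We use the following results, which extend to real coefficients by continuity (cf. [Mo2]). Let $d$ be the dimension of the variety.

* (a) For integrable adelic divisors $\overline E=(E,g)$ and $\overline L_i$, one has [CT]
$$\overline E\cdot\overline L_1\cdots\overline L_d=(\overline L_1\cdots\overline L_d)|_E+\sum_vn_v\int g_v\,c_1(\overline L_1)_v\cdots c_1(\overline L_d)_v .$$
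This number is non-negative if the $\overline L_i$ are nef and $\overline E$ is nef or effective.
* (b) If $\overline P,\overline Q$ are nef and $\overline P^{d+1}>(d+1)\overline P^d\cdot\overline Q$, then $\overline P-\overline Q$ is big [Yu].
* (c) If $\overline L$ is integrable of degree zero on a smooth curve, then $\overline L^2\leqslant-\hat h(L)$, where $\hat h$ is the positive definite Néron–Tate form on $\operatorname{Pic}^0\otimes\mathbb R$. If $L=0$ and $\overline L^2=0$, all its Green functions are constant (Faltings–Hriljac; see [YZ]).

**4.** On any variety, $\overline A$ denotes the pull-back of $\mathcal O(1)$ by an embedding, with its standard model and Fubini–Study metrics, twisted by a positive constant. Given an adelic divisor $\overline B$ and a point, $\overline A-t\overline B$ has an effective representative avoiding that point for all small $t$.

An adelic divisor $\overline M$ is pseudo-effective if and only if $\overline M+\varepsilon\overline A$ is big for all $\varepsilon>0$. One may replace "is big" by "has the Dirichlet property". We have $\tau(\overline M)<\infty$, and $\tau(\overline M+\varepsilon\overline A)$ decreases to $\tau(\overline M)$ as $\varepsilon\to0$.

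**5.** A nef divisor is *abundant* if, after pull-back by a surjective morphism, it is $\mathbb R$-linearly equivalent to the pull-back of a nef and big divisor by another surjective morphism. For a $\mathbb Q$-divisor this means $\kappa(D)=\nu(D)$.

A subvariety $Z$ is Lelong for $D$ if and only if $\rho^*D-cE$ is pseudo-effective for some $c>0$. Here $\rho$ is a birational morphism from a smooth variety, and $E$ is the prime divisor that computes multiplicities along $Z$.

**6.** We use Hartogs' lemma in the following form [GZ]. On a compact Kähler manifold, let $\psi_j$ be $\omega$-psh functions whose suprema form a bounded sequence. Then a subsequence converges in $L^1$ and almost everywhere to an $\omega$-psh function $\psi$. Along it, $\sup(\psi_j-\chi)\to\sup(\psi-\chi)$ for every continuous $\chi$.

## 2. Small sections and Lelong subvarieties

In this section $\overline M$ is an adelic divisor on a smooth variety $Y$ of dimension $d$.

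### 2.1. Preliminaries

**Lemma 2.1.** *Let $f:Y'\to Y$ be surjective with $Y'$ normal. Then $f^*\overline M$ has the Dirichlet property if and only if $\overline M$ has it. If $f$ is generically finite, then $\tau(f^*\overline M)=\tau(\overline M)$.*

*Proof.* Suppose that $f^*\overline M+\widehat{(s)}\geqslant0$. After restricting to a general multisection, we may assume that $f$ is generically finite. Put $s'=\operatorname{Norm}(s)^{1/\deg f}$. On a dense Zariski open set, $\log|s'|_v$ is the mean of $\log|s|_v$ over the fibres. The Green functions of $\overline M+\widehat{(s')}$ are therefore non-negative, so this adelic divisor is effective. The converse is clear.

For generically finite $f$, the divisor $f^*\overline A$ is big, so it can be used to test pseudo-effectivity on $Y'$. This gives the last assertion. ∎

**Lemma 2.2.** *If $\overline M$ is nef and $r=\nu(M)$, then*
$$\overline M^{r+1}\cdot\overline A^{d-r}\leqslant(r+1)\,\tau(\overline M)\,(M^r\cdot A^{d-r}).$$

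*Proof.* Put $\overline P=\overline M+\varepsilon\overline A$. Convention 3(b), with $\overline Q$ a constant, gives $\overline P^{d+1}\leqslant(d+1)\tau(\overline P)P^d$. Moreover,
$$\overline P^{d+1}\geqslant\tbinom{d+1}{r+1}\varepsilon^{d-r}\,\overline M^{r+1}\cdot\overline A^{d-r},\qquad P^d=\tbinom dr\varepsilon^{d-r}\big(M^r\cdot A^{d-r}+O(\varepsilon)\big).$$
Divide by $\varepsilon^{d-r}$ and let $\varepsilon\to0$. ∎

**Lemma 2.3.** *If $\overline M$ is nef and $M\equiv0$, then $M\sim_{\mathbb R}0$. If moreover $M=0$, then all its Green functions are constant.*

*Proof.* On a curve this is Convention 3(c), because $\overline M^2\geqslant0$. In general, the restriction of $\operatorname{Pic}^0(Y)$ to a smooth complete intersection curve has finite kernel, which gives the first assertion. For the second, any two algebraic points lie on a curve, and algebraic points are dense at every place. ∎

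### 2.2. Differentiation of small sections

The next argument is the usual differentiation step of Diophantine approximation.

**Proposition 2.4.** *Suppose that $\overline M$ is pseudo-effective and that $Z\subsetneq Y$ is not Lelong for $M$. Then, for every $\varepsilon>0$, the divisor $\overline M+\varepsilon\overline A$ is $\mathbb R$-linearly equivalent to an effective adelic divisor whose support does not contain $Z$.*

*Proof.* We may assume that the supports of $M$ and $A$ do not contain $Z$. A small increase of the Green functions at finitely many places is absorbed by $\frac\varepsilon2\overline A$. So we may also assume that $\overline M$ and $\overline A$ come from divisors $\mathscr M,\mathscr A$ on a normal model $\mathscr Y$ over $O_K$, with smooth Green functions at infinity.

Choose an effective Cartier divisor $\mathscr B$ on $\mathscr Y$ whose complement $\mathscr U$ is affine, meets $Z$, avoids the supports of $\mathscr M$ and $\mathscr A$, and is étale over $\mathbb A^d_{O_K}$. The divided derivatives $\partial^\alpha/\alpha!$ preserve $\mathcal O(\mathscr U)$. Along a component $\Gamma$ of $\mathscr B$, each $\partial_i$ lowers orders by a bounded amount, and $\operatorname{ord}_\Gamma(\alpha!)=O(|\alpha|)$. After replacing $\mathscr B$ by a multiple, we therefore have
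$$\operatorname{ord}_\Gamma(\partial^\alpha f/\alpha!)\geqslant\operatorname{ord}_\Gamma f-|\alpha|\operatorname{ord}_\Gamma\mathscr B\tag{2.1}$$
for every rational function $f$. Equip $\mathscr B$ with smooth Green functions, and call the result $\overline B$.

For $\eta>0$, bigness provides an integer $m\geqslant1$ and a rational function $f$ with
$$\overline M+\eta\overline A+\tfrac1m\widehat{(f)}\geqslant0 .$$
Then $f\in\mathcal O(\mathscr U)$. Put $k=\operatorname{mult}_Zf$ and $\kappa=k/m$. Since $Z$ is not Lelong, $\kappa\to0$ as $\eta\to0$.

Choose $\alpha$ with $|\alpha|=k$ such that $f'=\partial^\alpha f/\alpha!$ does not vanish on $Z$. By (2.1),
$$\overline E_\eta=\overline M+\eta\overline A+\kappa\overline B+\tfrac1m\widehat{(f')}$$
is effective on $\mathscr Y$. Its support does not contain $Z$.

Let $-\psi_\eta$ be the Green function of $\overline E_\eta$ at an infinite place. The $\psi_\eta$ are $\omega$-psh for a fixed Kähler form $\omega$. On a coordinate polydisc $\mathbb D\subset\mathscr U(\mathbb C)$ with centre $y$ and radius $r$, Cauchy's inequality gives
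$$\psi_\eta(y)\leqslant\kappa\log(1/r)+\operatorname{osc}_{\mathbb D}(g_M+\eta g_A)-\kappa g_B(y).$$
Letting first $\eta\to0$ and then $r\to0$, we obtain $\limsup\psi_\eta\leqslant0$ on $\mathscr U(\mathbb C)$.

It follows that $\limsup\sup\psi_\eta\leqslant0$. Otherwise, by Hartogs' lemma, a subsequence of $\psi_\eta-\sup\psi_\eta$ would converge to an $\omega$-psh function with supremum $0$ that lies below a negative constant almost everywhere.

Hence $\overline E_\eta(t_\eta)\geqslant0$ for some $t_\eta\to0$. For small $\eta$, the remaining summand $((\varepsilon-\eta)\overline A-\kappa\overline B)(-t_\eta)$ has an effective representative not containing $Z$, by Convention 4. ∎

**Corollary 2.5.**

1. *If $Z$ is not Lelong for $M$ and $Z'\to Z$ is a resolution, then $\tau(\overline M|_{Z'})\geqslant\tau(\overline M)$.*
2. *Suppose that $\overline M$ is pseudo-effective and that $M$ has no Lelong point. For every $\varepsilon>0$ there is a nef $\overline P\leqslant\overline M+\varepsilon\overline A$ with $P=M+\varepsilon A$. In particular, $M$ is nef.*

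*Proof.* For (1), apply the proposition to $\overline M(-t)$ for $t<\tau(\overline M)$, and restrict to $Z'$.

For (2), Noetherian induction gives $s_1,\dots,s_l$ such that the divisors $\overline M+\varepsilon\overline A+\widehat{(s_i)}$ are effective and have no common point. Equip $M+\varepsilon A$ with the Green functions $\max_i\log|s_i|_v$. They are psh, and at almost all places they are those of $\overline M+\varepsilon\overline A$. The resulting $\overline P$ satisfies $\overline P+\widehat{(s_i)}\geqslant0$ for all $i$, so its height function is non-negative. ∎

## 3. Rigidity of pseudo-effective adelic divisors

### 3.1. Preliminaries

**Lemma 3.1.** *If $D$ has no Lelong point on $X$, then $p_1^*D+p_2^*D$ has none on $X\times X$.*

*Proof.* We work over $\overline K$. Let $\Gamma\equiv p_1^*(D+\eta A)+p_2^*(D+\eta A)$ be effective, with multiplicity at least $c$ at $(x,y)$. Let $k$ be its multiplicity along $X\times\{y\}$.

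Restricting $\Gamma$ to a general $\{x'\}\times X$ gives an effective divisor in the class of $D+\eta A$ with multiplicity at least $k$ at $y$. Next, blow up $X\times\{y\}$ and restrict the strict transform of $\Gamma$ to $X\times\{\ell\}$, for a general tangent direction $\ell$ at $y$. This gives an effective divisor in the same class with multiplicity at least $c-k$ at $x$. Hence, if $(x,y)$ is a Lelong point, so is $x$ or $y$. ∎

In the next two lemmas, $Y$ is smooth of dimension $d\geqslant1$ and a place $v$ is fixed. The first says that if raising a Green function barely increases $\tau$, then lowering it barely decreases $\tau$. A similar extrapolation of potentials is used in [DDL].

**Lemma 3.2.** *Let $\overline M$ be pseudo-effective, and suppose that $M$ has no Lelong point. Let $u\geqslant0$ be continuous on $Y_v^{\mathrm{an}}$, and let $\varepsilon>0$ be such that $\overline M[u]+\varepsilon\overline A$ is psh at $v$. Then*
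$$\tau\big(\overline M[-u/d]+\varepsilon\overline A\big)\geqslant-\frac{(d+1)^2}{d}\,\tau\big(\overline M[u]+\varepsilon\overline A\big).$$

*Proof.* Take $\overline P$ as in Corollary 2.5(2). Let $\overline Q$ be obtained from $\overline P$ by replacing its Green function at $v$ with that of $\overline M[u]+\varepsilon\overline A$. Then $\overline Q$ is nef and
$$\overline P[u]\leqslant\overline Q\leqslant\overline M[u]+\varepsilon\overline A .$$
Let $c>(d+1)\tau(\overline M[u]+\varepsilon\overline A)$. Since $P$ is ample, Lemma 2.2 gives $\overline P^d\cdot\overline Q\leqslant\overline Q^{d+1}<cP^d$. Hence
$$\overline P(c)^d\cdot\overline Q=\overline P^d\cdot\overline Q+dcP^d<(d+1)cP^d\leqslant\overline P(c)^{d+1}.$$
By Convention 3(b), $(d+1)\overline P(c)-\overline Q$ is big. After division by $d$, it is bounded above by $(\overline M[-u/d]+\varepsilon\overline A)\big(\frac{d+1}dc\big)$. The inequality follows. ∎

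Now let $v$ be a complex place. Suppose that $\overline M$ is smooth at $v$ with curvature $\theta$, and let $\omega$ be the curvature of $\overline A$. For a $\theta$-psh function $\psi$, put
$$\tau(\overline M[\psi])=\inf\{\tau(\overline M[\chi]):\chi\geqslant\psi\text{ continuous}\}.$$
By Dini's lemma, the infimum is computed by any sequence of continuous functions decreasing to $\psi$.

**Lemma 3.3.** *Let $\chi_j$ be continuous functions, uniformly bounded above, and let $\varepsilon_j\downarrow0$. Suppose that $\liminf\tau(\overline M[\chi_j]+\varepsilon_j\overline A)\geqslant0$. Then there is a $\theta$-psh function $\psi$ with $\tau(\overline M[\psi])\geqslant0$ and $\psi\leqslant\limsup\chi_j$ almost everywhere.*

*Proof.* After increasing the $\varepsilon_j$, still with limit $0$, we find $s_j$ with $\overline M[\chi_j]+\varepsilon_j\overline A+\widehat{(s_j)}\geqslant0$. The function
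$$\psi_j=\log|s_j|_v-g_{M,v}-\varepsilon_jg_{A,v}$$
is $(\theta+\varepsilon_j\omega)$-psh and at most $\chi_j$. Moreover, $\overline M[\chi]+\varepsilon_j\overline A$ is pseudo-effective for every continuous $\chi\geqslant\psi_j$.

Taking $\chi$ constant shows that $\sup\psi_j$ is bounded below. Let $\psi$ be a limit given by Hartogs' lemma. If $\chi\geqslant\psi$ is continuous, then $\psi_j\leqslant\chi+o(1)$ along the subsequence, so $\overline M[\chi]$ is pseudo-effective. ∎

### 3.2. Proof of Theorem 1.1

We may assume that $\dim X\geqslant1$. Put $Y=X\times X$, $d=\dim Y$ and $\overline M=p_1^*\overline D+p_2^*\overline D$. On $Y$ we take $p_1^*\overline A+p_2^*\overline A$ for $\overline A$. By Lemma 3.1, $M$ has no Lelong subvariety.

To two functions $\varphi_0,\varphi_1$ on $X_v^{\mathrm{an}}$ we attach $\varphi=\frac12(\varphi_0+\varphi_1)$, $w=\varphi_1-\varphi_0$, and
$$\Phi(x,y)=\max\{\varphi_0(x)+\varphi_1(y),\ \varphi_1(x)+\varphi_0(y)\},\qquad\Psi(x,y)=\varphi(x)+\varphi(y).$$
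Then
$$W:=\Phi-\Psi=\tfrac12|w(x)-w(y)|$$
vanishes on the diagonal. If $\varphi_0,\varphi_1$ are continuous, Corollary 2.5(1) for the diagonal gives
$$\tau(\overline M[\Phi])\leqslant2\,\tau(\overline D[\varphi]).\tag{3.1}$$

*Proof of (2).* Let $g_v+\varphi_0$ and $g_v+\varphi_1$ be psh Green functions. After twisting $\overline D$ by a constant, we may assume that $\tau(\overline D[\varphi])=0$. Then $\overline M[\Psi]$ is pseudo-effective, $\overline M[\Phi]$ is psh at $v$, and $\tau(\overline M[\Phi])=0$ by (3.1).

Suppose that $\overline M[\Phi-sW]$ is pseudo-effective for some $s>0$. Apply Lemma 3.2 to it with $u=sW$, and let $\varepsilon\to0$. We find that $\overline M[\Phi-(1+\frac1d)sW]$ is pseudo-effective.

Starting from $s=1$, we reach arbitrarily large $s$. By Corollary 2.5(1), all these divisors have non-negative height at every algebraic point. So $W$ vanishes at all algebraic points, and $w$ is constant.

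*Proof of (1).* We may assume that $v$ is complex and that $g_v$ is smooth, with curvature $\theta$. Lemma 3.3 with $\chi_j=0$ gives a $\theta$-psh function $\varphi_0$ with $\tau(\overline D[\varphi_0])\geqslant0$.

It suffices to show that $\varphi_1-\varphi_0$ is constant for every $\theta$-psh $\varphi_1\geqslant\varphi_0$. Indeed, given any $\theta$-psh $\psi$, we can then take $\varphi_1=\max(\varphi_0,\psi+c)$ for all real $c$. Since $\tau(\overline D[\varphi])$ is finite, we may again normalise it to be $0$.

The divisor $D$ is nef, so $\theta+\omega/j$ represents a Kähler class. By regularisation [De, GZ], there are smooth $(\theta+\omega/j)$-psh functions $\varphi_{i,j}$ decreasing to $\varphi_i$. The corresponding functions $\Phi_j$ decrease to $\Phi$, and $\overline M[\Phi_j]+\frac1j\overline A$ is psh at $v$.

By (3.1), $\limsup\tau(\overline M[\Phi_j])\leqslant0$. Using $\Phi_j\leqslant\Phi_l$ for $j\geqslant l$, and letting first $j$ and then $l$ tend to infinity, we obtain
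$$\limsup_j\tau\big(\overline M[\Phi_j]+\tfrac1j\overline A\big)\leqslant0.\tag{3.2}$$

Let $\theta_Y$ be the curvature of $\overline M$. We construct $\theta_Y$-psh functions $\Psi_k\leqslant\Phi$ such that
$$\tau(\overline M[\Psi_k])\geqslant0,\qquad\Phi-\Psi_k\geqslant(1+\tfrac1d)^kW\quad\text{almost everywhere}.\tag{3.3}$$
Take $\Psi_0=\Psi$. Given $\Psi_k$, choose continuous functions $\chi_j\leqslant\Phi_j$ decreasing to $\Psi_k$, and apply Lemma 3.2 to $\overline M[\chi_j]$ with $u=\Phi_j-\chi_j$ and $\varepsilon=1/j$. By (3.2), the functions $\chi_j-\frac1d(\Phi_j-\chi_j)$ satisfy the hypothesis of Lemma 3.3. That lemma provides $\Psi_{k+1}$.

The first inequality in (3.3) bounds $\sup\Psi_k$ from below, so the $\Psi_k$ are bounded in $L^1$. The second inequality then forces $W=0$ almost everywhere. ∎

## 4. A sufficient condition for abundance

Given a nef divisor $M$ and a subvariety $V$, write $\nu(V)=\nu(M|_V)$ and $\delta(V)=\dim V-\nu(V)$. Recall that $\nu$ does not increase under restriction and is preserved by surjective pull-back.

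### 4.1. Preliminaries

The following is a variant of Demailly's self-intersection inequality [De]. We need it on singular varieties.

**Proposition 4.1.** *Let $M$ be a nef divisor on a normal variety $Y$ over $\overline K$. Let $Z\subset Y$ be the image of a Lelong subvariety for the pull-back of $M$ to a resolution. Then there is a subvariety $V$ with $Z\subseteq V\subsetneq Y$ and $\delta(V)\geqslant\delta(Y)$.*

*Proof.* Among the images of Lelong subvarieties on all resolutions, choose a maximal one $V$ containing $Z$. Put $k=\operatorname{codim}V$. There are a resolution $\rho:Y_1\to Y$, a prime divisor $E_1$ with $\rho(E_1)=V$, and $c>0$ such that $\Lambda=\rho^*M-cE_1$ is pseudo-effective. We may assume that $\mathcal I_V\mathcal O_{Y_1}=\mathcal O(-G)$ for a divisor $G$.

Let $H'$ run through ample divisors tending to $0$ such that $\Lambda+H'$ is a $\mathbb Q$-divisor. Resolve the base ideal of a sufficiently divisible multiple of $\Lambda+H'$ by $\mu:Y_2\to Y_1$. We obtain
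$$L:=\mu^*(\rho^*M+H')=P+F,\qquad P\text{ semiample},\quad F\geqslant c\,\mu^*E_1 .$$
Along each component of the stable base locus of $\Lambda+H'$, the asymptotic multiplicity of $\Lambda$ is positive ([ELMNP, §2], [Na, V.1]). Such a component is therefore Lelong for $\rho^*M$. By maximality, every component of $F$ whose image contains $V$ has image exactly $V$.

We write $[\,\cdots]$ for intersection numbers computed over the generic point of $V$. They have $k$ factors, at least one of which is supported on the fibre over that point.

**Claim 4.1.1.** *There is $b>0$, independent of small $H'$, such that $F\geqslant b\,\mu^*G$ over the generic point of $V$.*

Let $E_1,\dots,E_l$ be the prime divisors of $Y_1$ with image $V$, and let $a_i$ be their coefficients in $\mu_*F$. Their generic fibres over $V$ form a connected set, by Zariski's main theorem. If $k=1$, then $l=1$.

If $k\geqslant2$, fix an ample divisor $H$ on $Y_1$. Since $\mu_*P$ is movable, $[\mu_*P\cdot E_j\cdot H^{k-2}]\geqslant0$. Thus
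$$\textstyle\sum_ia_i\,[E_i\cdot E_j\cdot H^{k-2}]\leqslant[H'\cdot E_j\cdot H^{k-2}]\longrightarrow0 .$$
For $i\ne j$ the bracket on the left is non-negative, and it is positive when the generic fibres meet. So a positive lower bound for $a_i$ passes to the neighbours of $E_i$.

As $a_1\geqslant c$, all $a_i$ are bounded below by a positive constant. The negativity lemma gives $F\geqslant\mu^*\mu_*F$, which proves the claim.

We now omit pull-backs. The divisors $-G$ and $Q=L-bG$ are nef over $Y$. Put
$$J=\sum_{i=0}^{k-1}[F\cdot L^i\cdot P^{k-1-i}].$$
The formal identity $L^k-P^k=(L^k-Q^k)+(Q^k-P^k)$ gives
$$J=\sum_i[bG\cdot L^i\cdot Q^{k-1-i}]+\sum_i[(F-bG)\cdot Q^i\cdot P^{k-1-i}]\geqslant b^k\,[G\cdot(-G)^{k-1}].$$
The last bracket is the multiplicity of $Y$ along $V$, so $J\geqslant b^k$.

Let $\Theta=M^{\nu(V)}\cdot A^{\delta(V)}$. Discarding the components of $F$ that do not map onto $V$, we get
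$$L^k\cdot\Theta\geqslant(L^k-P^k)\cdot\Theta\geqslant J\,(\Theta\cdot V)\geqslant b^k(\Theta\cdot V)>0 .$$
Letting $H'\to0$ gives $M^k\cdot\Theta>0$. Hence $\nu(Y)\geqslant k+\nu(V)$, that is, $\delta(V)\geqslant\delta(Y)$. ∎

The next lemma turns sections on a special fibre into psh Green functions. The sections need not lift.

**Lemma 4.2.** *Let $(\mathscr Y,\mathscr M)$ be a model at a prime $\mathfrak p$ with uniformiser $\varpi$. On the special fibre, let $H$ be a nef line bundle and $\mathcal I_0$ an ideal with $\mathcal I_0\otimes H$ globally generated. Suppose that $\mathscr M-cH$ is nef there, with $c>0$. Let $\mathscr E$ be the exceptional divisor of the blow-up of the preimage $\mathcal I\subset\mathcal O_{\mathscr Y}$ of $\mathcal I_0$. Then $\mathscr M-c\,\mathscr E$ is relatively nef.*

*Proof.* Let $\Gamma$ be a smooth projective curve mapping to the special fibre of the blow-up. The line bundle $\mathcal O(-\mathscr E)|_\Gamma$ is a quotient of the pull-back of $\mathcal I$. If the section $\varpi$ of $\mathcal I$ has non-zero image in it, its degree is non-negative. Otherwise it is a quotient of the pull-back of $\mathcal I_0$. In both cases $(H-\mathscr E)\cdot\Gamma\geqslant0$. ∎

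**Proposition 4.3.** *Let $\overline D$ be nef on $X$. Let $\pi:X\to B$ be a surjective morphism with connected fibres onto a normal variety of dimension $\nu(D)$, such that $D\equiv0$ on the general fibre. Then $D$ is abundant and $\overline D$ has the weak Dirichlet property. If $B$ is a curve, then $D$ is semiample.*

*Proof.* Write $D=\sum a_iD_i$, where the $D_i$ are Cartier and the $a_i$ are linearly independent over $\mathbb Q$. By Lemma 2.3, each $D_i$ is torsion on the fibre over every closed point of a dense open subset of $B$. A multiple of $D_i$ defines a section of the relative Picard variety there, and all values of this section are torsion. By Néron's specialisation theorem [Mas], the section is torsion. So we may assume that $D$ is vertical.

Choose an equidimensional birational model $\pi':X'\to B'$, with $X'$ normal and $B'$ smooth. Let $H$ be the largest divisor on $B'$ with $\pi'^*H\leqslant D$. The difference $D-\pi'^*H$ is effective and nef over $B'$. Over each prime divisor of $B'$ it misses a component, so it vanishes by Zariski's lemma.

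Thus $D=\pi'^*H$, where $H$ is nef of numerical dimension $\dim B'$ and hence big. If $B$ is a curve, no modification is needed and $H$ is ample.

Let $T$ be the normalisation of a general multisection of $\pi'$. The divisor $\overline D(\varepsilon)|_T$ is nef with positive top self-intersection, so $\overline D(\varepsilon)|_T+\widehat{(s)}\geqslant0$ for some $s$. Put $s'=\operatorname{Norm}_{T/B'}(s)^{1/\deg(T/B')}$.

By Lemma 2.3, each $g_v$ is constant on the fibre over a general algebraic point of $B'$. On such a fibre, the Green function of $\overline D(\varepsilon)+\widehat{(\pi'^*s')}$ is a mean of non-negative values. By density it is non-negative everywhere. Lemma 2.1 carries the conclusion to $X$. ∎

### 4.2. Proof of Theorem 1.2

Put $n=\dim X$, $\nu=\nu(D)$ and $\delta=n-\nu$. If $\delta=0$, apply Proposition 4.3 to the identity. Assume that $\delta>0$.

Let $\overline M=p_1^*\overline D+p_2^*\overline D$ on $X\times X$, and let $\Delta$ be the diagonal. With respect to $M$ we have $\delta(X\times X)=2\delta$ and $\delta(\Delta)=\delta$. Choose, over $\overline K$, a minimal subvariety $R\supseteq\Delta$ with $\delta(R)\geqslant2\delta$. Then $R\ne\Delta$, and $r=\nu(R)$ satisfies $\nu\leqslant r\leqslant2\nu$.

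Let $R'\to R$ be a resolution, and let $\Delta'\subset R'$ be a subvariety mapping generically finitely onto $\Delta$. By Proposition 4.1 for the normalisation of $R$, and by minimality, $\Delta'$ is not Lelong for $M|_{R'}$.

**Step 1: raising the Green functions.** Let $\mathfrak p\in\Sigma$ and $H=\sum H_i$. On $\mathscr X_{\mathfrak p}$ the divisor $\mathscr D-c_{\mathfrak p}H$ is nef, and so is $aH-\mathscr D$ for large $a$. Let $(s_i)$ be sections generating $H$.

Put $\mathscr Y=\mathscr X\times\mathscr X$ and $\mathscr M=p_1^*\mathscr D+p_2^*\mathscr D$. On the special fibre of $\mathscr Y$, let $\mathcal I_0$ be the ideal defined by the sections $s_i\boxtimes s_j-s_j\boxtimes s_i$, and let $T$ be its zero set.

On $T$ we have $p_1^*H\equiv p_2^*H$, so $a'p_1^*\mathscr D-\mathscr M$ is nef on $T$ for large $a'$. By flatness, $\mathscr D$ has numerical dimension at most $\nu$ on each component of $\mathscr X_{\mathfrak p}$. Therefore
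$$\nu(\mathscr M|_V)\leqslant\nu\quad\text{for every subvariety }V\subseteq T.\tag{4.1}$$

Apply Lemma 4.2 with the line bundle $H\boxtimes H$. Let $u_{\mathfrak p}$ be the Green function of the vertical divisor $c_{\mathfrak p}(\operatorname{div}\varpi-\mathscr E)$. It is non-negative and vanishes on $\Delta$. It equals $-c_{\mathfrak p}\log|\varpi|_{\mathfrak p}$ at points that reduce outside $T$.

Adding all the $u_{\mathfrak p}$ to $\overline M$ gives a nef $\overline M'\geqslant\overline M$ with $\overline M'|_\Delta=2\overline D$. Corollary 2.5(1) for $\Delta'$ and Lemma 2.1 give
$$\tau(\overline M'|_{R'})\leqslant2\,\tau(\overline D).\tag{4.2}$$

**Step 2: $r=\nu$.** Suppose that $r>\nu$, and put $e=\delta(R)$. At a place above $\mathfrak p$, consider the measure $c_1(\overline M)^rc_1(\overline A)^e$ on $R'$. It is carried by the divisorial points of those components of the special fibre of a model on which $\mathscr M$ has numerical dimension at least $r$. By (4.1), these points reduce outside $T$. So on $R'$ we have
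$$\overline M'^{\,r+1}\cdot\overline A^e\geqslant(\overline M'-\overline M)\cdot\overline M^r\cdot\overline A^e=\frac{M^r\cdot A^e}{[K:\mathbb Q]}\sum_{\mathfrak p\in\Sigma}c_{\mathfrak p}\log N(\mathfrak p).$$
By Lemma 2.2 and (4.2), the left side is at most $2(2\nu+1)\tau(\overline D)(M^r\cdot A^e)$. This contradicts (1.1).

**Step 3: the fibration.** We now have $\dim R\geqslant\nu+2\delta=n+\delta$, so all fibres of $p_1:R\to X$ have dimension at least $\delta$.

Since $\nu(R')=\nu$, the product of $p_1^*D\cdot p_2^*(D^\nu\cdot A^\delta)$ with ample divisors on $R'$ vanishes. As $D^\nu\cdot A^\delta>0$, the nef divisor $p_1^*D$ is numerically trivial on the general fibre of $p_2:R'\to X$.

Let $B_0\subset X$ be a general complete intersection of dimension $\nu$. Its preimage under $p_2$ in $R'$ is smooth. This preimage maps onto $X$ by $p_1$, because $B_0$ meets every subvariety of dimension at least $\delta$. Choose a component $X'$ that maps onto $X$.

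The Stein factorisation of $p_2:X'\to B_0$ satisfies the hypotheses of Proposition 4.3 for $p_1^*\overline D$. So $D$ is abundant, and the weak Dirichlet property descends to $X$ by Lemma 2.1. ∎

**Example 4.4.** Let $f$ be a surjective endomorphism of $X$, and let $\overline D$ be nef with $f^*\overline D\sim_{\mathbb R}\lambda\overline D$ for some $\lambda>1$. Lemma 2.1 gives $\tau(\overline D)=\lambda\tau(\overline D)$, so $\tau(\overline D)=0$. Hence one prime of semiample reduction makes $D$ abundant.

Some hypothesis on the reduction is needed. Let $\pi:X\to S$ be a non-isotrivial abelian scheme over a projective curve, and let $L$ be symmetric, rigidified and relatively ample. Then $[2]^*L\cong L^{\otimes4}$, and the canonical compactification is nef by Tate's limit argument. The bundles $\pi_*L^{\otimes m}$ are semistable, by the action of the theta group, and have negative degree [FC, I.5]. So no positive power of $L$ has a section.

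## 5. The Dirichlet property in numerical dimension one

Theorem 1.3 is clear on curves, so let $n=\dim X\geqslant2$. Put $q(\alpha,\beta)=\alpha\cdot\beta\cdot A^{n-2}$. Let $D$ be nef with $\nu(D)=1$. By the Hodge index theorem, in any characteristic,
$$q(\alpha,\alpha)\geqslant0\ \text{ and }\ q(\alpha,D)=0\quad\Longrightarrow\quad\alpha\equiv aD\ \text{ for some }a\in\mathbb R.\tag{5.1}$$

### 5.1. Preliminaries

The first lemma is standard; compare [LOP, §3].

**Lemma 5.1.** *Let $D$ be nef with $\nu(D)=1$, on a smooth variety over an algebraically closed field.*

1. *In characteristic zero, if $D$ has a Lelong point, then it is numerically equivalent to an effective divisor.*
2. *If $D$ is numerically equivalent to an effective divisor, then $D\equiv aC$, where $a>0$ and $C$ is an effective Cartier divisor with connected support.*

*Proof.* (1) After blowing up the point, $D-cE$ is pseudo-effective. Write its divisorial Zariski decomposition [Na, III] as $P+N$. Here $N\geqslant0$, and $P$ is a limit of movable classes, so $q(P,P)\geqslant0$.

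The numbers $q(D,P)$ and $q(D,N+cE)$ are non-negative with sum zero. By (5.1), $P\equiv aD$. Then $(1-a)D\equiv N+cE$, which forces $a<1$. Now push forward.

(2) Let $\sum\gamma_iC_i$ be a connected component of an effective representative of $D$. Each $q(D,C_j)$ vanishes. So $(\gamma_i)$ is a positive solution of the rational linear system $\sum_i\gamma_iq(C_i,C_j)=0$. A positive integral solution defines a divisor $C$ with $q(C,C)=q(C,D)=0$, and (5.1) applies. ∎

**Proposition 5.2.** *Let $\overline D$ be nef with $\nu(D)=1$. Suppose that $D\equiv C$, where $C$ is an effective Cartier divisor whose support $S$ is connected and has simple normal crossings. Then either $D$ is numerically equivalent to a semiample divisor, or $D\sim_{\mathbb R}C$ and $\mathcal O(C)|_S$ is torsion.*

*Proof.* Let $Y\subseteq X$ be a general complete intersection surface. Write $C|_Y=\sum m_j\Gamma_j$, where the $\Gamma_j$ are smooth curves.

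The class $\xi=D-C$ is a real combination of pull-backs of classes $\xi_a=t_a^*\Theta-\Theta$ from the Albanese variety, with $\Theta$ symmetric and ample. Give these classes their canonical Green functions. For every $k\in\mathbb Z$, the divisor
$$(\overline\Theta+k\overline\xi_a)\big(k^2h_{\overline\Theta}(a)\big)\sim_{\mathbb R}t_{ka}^*\overline\Theta$$
is nef. Letting $k\to\pm\infty$, we see that $\pm\overline\xi_a$ are psh. The cube of this divisor on $Y$ is $k^3\overline\xi_a^{\,3}+O(k^2)$ and is non-negative, so $\overline\xi_a^{\,3}=0$. By multilinearity, $\pm\overline\xi$ are psh and $\overline\xi^{\,3}=0$ on $Y$.

On $Y$, the measures $c_1(\overline D)^2$, $c_1(\overline D)c_1(\overline\xi)$ and $c_1(\overline\xi)^2$ are positive of mass zero, so they vanish. Conventions 3(a) and 3(c) give
$$\begin{aligned}0\leqslant\overline D^3&=(\overline D-\overline\xi)\cdot(\overline D^2+\overline D\cdot\overline\xi+\overline\xi^{\,2})\\&=\tfrac12\sum_jm_j\big(\overline D^2+\overline\xi^{\,2}+(\overline D+\overline\xi)^2\big)\big|_{\Gamma_j}\leqslant-\tfrac12\sum_jm_j\,\hat h(\xi|_{\Gamma_j}).\end{aligned}$$
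Hence $\xi|_{\Gamma_j}\sim_{\mathbb R}0$ for all $j$.

Suppose that $\operatorname{Pic}^0(X)\to\prod_j\operatorname{Pic}^0(\Gamma_j)$ has infinite kernel. By duality, there is a non-constant morphism from $X$ to an abelian variety that contracts every $\Gamma_j$. The pull-back $H$ of an ample divisor satisfies $q(H,D)=0$. By (5.1), $D$ is numerically a positive multiple of $H$.

Otherwise $\xi\sim_{\mathbb R}0$, so $\mathcal O(C)$ carries a nef adelic metric. By Lemma 2.3, some $\mathcal O(mC)$ has a trivialising section $t_i$ on each component $S_i$ of $S$, and the norm of $t_i$ is constant at every place.

On a connected component of $S_i\cap S_j$, the ratio $t_i/t_j$ is an algebraic number of absolute value $\|t_i\|_v/\|t_j\|_v$. The product of these ratios around a cycle of the dual graph has absolute value $1$ at every place. By Kronecker's theorem it is a root of unity. So, after taking a power and rescaling, the $t_i$ glue to a trivialisation on $S$. ∎

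The last ingredient is a form of Ueda theory [Ue]. Closely related results on semipositive line bundles are due to Koike [Ko1, Ko2]. We deduce the version we need from Matsumura's injectivity theorem [Mat, Theorem 1.3]:

*Let $F$ be a line bundle on a compact Kähler manifold $X$, with a singular metric $h_F$ of semipositive curvature. Let $s\neq0$ be a section of $F^k$ that is bounded for $h_F^k$. Then multiplication by $s$ is injective from $H^q(K_X\otimes F\otimes\mathcal I(h_F))$ to $H^q(K_X\otimes F^{k+1}\otimes\mathcal I(h_F^{k+1}))$, for every $q$.*

**Proposition 5.3.** *Let $C\neq0$ be an effective Cartier divisor on a complex projective manifold $X$, whose support $S$ has simple normal crossings. If $\mathcal O(C)|_S$ is torsion and $\mathcal O(C)$ has a continuous psh metric $h$, then $C$ is semiample.*

*Proof.* Choose $m\geqslant1$ such that $G=mC$ is trivial on $S$. Let $s_C$ be the canonical section, and let $h_C$ be the singular metric for which it has norm $1$.

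For small $\eta>0$, equip $F=\mathcal O((m+1)C)$ with $h_F=h^{m+\eta}h_C^{1-\eta}$. Then
$$\mathcal I(h_F)=\mathcal O(S-C),\qquad\mathcal I(h_F^{k+1})\supseteq\mathcal O(-(k+1)C),$$
and $s_C^{k(m+1)}$ is bounded for $h_F^k$. The map in Matsumura's theorem therefore factors through
$$H^{n-1}(K_X+G+S)\longrightarrow H^{n-1}(K_X+(k+1)G),$$
which is thus injective for all $k\geqslant1$. By duality, $H^1(-(k+1)G)\to H^1(-G-S)$ is surjective.

Let $t_0$ be a trivialising section of $\mathcal O_S(-G)$. Its boundary in $H^1(-G-S)$ lifts to a class in $H^1(-(k+1)G)$ whose image in $H^1(-G)$ is zero. This class is the boundary of some $t\in H^0(\mathcal O_{kG}(-G))$. Since $H^0(X,-G)=0$, we have $t|_S=t_0$. So $t$ trivialises $\mathcal O_{kG}(-G)$.

The sections $s_G^{k-i}t^{-i}$ of $\mathcal O_{kG}(kG)$, for $1\leqslant i\leqslant k$, are linearly independent. If $k>h^1(\mathcal O_X)$, a non-zero combination of them lifts to $H^0(X,kG)$. Let $i$ be the largest index occurring in it. Dividing the lift by $s_G^{k-i}$ gives a section of $\mathcal O(iG)$ with no zero on $S$. Together with $s_G^i$, it generates $\mathcal O(iG)$. ∎

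### 5.2. Proof of Theorem 1.3

"(2) $\Rightarrow$ (1), (4), (5)": A semiample divisor with $\nu=1$ is the pull-back of an ample divisor on a curve, up to $\mathbb R$-linear equivalence. So (1) follows from Proposition 4.3. Moreover, (4) holds at every place, and (5) at almost every prime.

"(1) $\Rightarrow$ (3)" is clear. The next two implications use only that $\overline D$ is pseudo-effective and that $D$ is nef with $\nu(D)=1$.

"(4) $\Rightarrow$ (3)": By Theorem 1.1, $D$ has a Lelong point. Apply Lemma 5.1(1).

"(5) $\Rightarrow$ (3)": Let $\mathscr D$ be the closure of $D$ in the smooth model. By Lemma 5.1(2), after extending $K$, its restriction to the special fibre is numerically equivalent to $aC$, with $a>0$ and $C$ a non-zero effective Cartier divisor.

Apply Lemma 4.2 with $H=\mathcal O(C)$ and $\mathcal I_0=\mathcal O(-C)$. Both $\mathscr D$ and $\mathscr D-a\mathscr E$ are relatively nef. The difference of their Green functions vanishes exactly at the points reducing outside $C$, so it is not constant. Thus (4) holds over the extension, and (3) follows.

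"(3) $\Rightarrow$ (2)": By Lemma 5.1(2), after rescaling and a birational modification, we are in the situation of Proposition 5.2. In its second case, Proposition 5.3 applies at any infinite place.

In both cases, the pull-back of $D$ is numerically the pull-back of an ample divisor by a morphism to a curve. This morphism contracts the fibres of the modification, so it descends to $X$. Proposition 4.3, applied to its Stein factorisation, shows that $D$ is semiample. ∎

**Example 5.4.** (1) Let $D$ be the nef expanding eigendivisor of a K3 automorphism of positive entropy. Its canonical compactification is nef, and no non-zero multiple of $D$ is a rational class. So all the conditions of Theorem 1.3 fail, and $D$ has no Lelong point by Lemma 5.1. Theorem 1.1 recovers the uniqueness of the Green current [Ca].

(2) Let $E$ be a bundle of rank two and degree zero on a curve over $K$, all of whose symmetric powers are geometrically stable. Suppose that it has strongly semistable reduction at one prime of good reduction. Mumford's divisor $\mathcal O(1)$ on $\mathbb P(E)$ is strictly nef of square zero, so it is not numerically effective. Its reduction is nef, and is $\mathbb Q$-effective by [Mo3]. By Theorem 1.3, this divisor underlies no pseudo-effective adelic divisor.

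(3) Let $E$ be the non-split extension of $\mathcal O$ by $\mathcal O$ on an elliptic curve. Serre's section $C\subset\mathbb P(E)$ is nef, underlies an effective adelic divisor, and is semiample modulo almost every prime. However, $\kappa(C)=0$. So the abundance statements of Theorems 1.2 and 1.3 need $\overline D$ to be nef, and not merely pseudo-effective.

**Remark 5.5.** We do not know whether the conditions of Theorem 1.3 can fail when $D$ is a $\mathbb Q$-divisor. Such a $D$ would be rigid at every place, and its specialisation would be nef but not numerically effective at almost every prime.
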